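\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddb}{\partial\bar{\partial}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

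\title[Bott-Chern formula for bimeromorphic maps]{Bott-Chern formula for bimeromorphic maps and the sharp range of invariance of the $\partial\bar{\partial}$-Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bott-Chern cohomology under a bimeromorphic map of compact complex $n$-folds which is biholomorphic outside analytic subsets of codimension at least $r$. We prove that the double complex changes by a shift of a virtual complex obeying all the known linear restrictions on manifolds of dimension $n-2r$, and that every such manifold occurs. As an application, we determine for all $n$ and $r$ which non-K\"ahlerness degrees are preserved. In particular, the $\partial\bar{\partial}$-Lemma is invariant under these maps if and only if $n\leq 2r+1$. The invariance for $r=1$ is the theorem of Yang-Yang on threefolds. A one-sided version holds for dominant meromorphic maps.
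\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. It is called a \emph{$\ddb$-manifold} if the $\ddb$-Lemma holds on it, as it does on K\"ahler and Moishezon manifolds \cite{DGMS75}. Angella-Tomassini \cite{AT13} proved that the \emph{non-K\"ahlerness degrees}
$$
\Delta^k(X)=\sum_{p+q=k}\bigl(h^{p,q}_{BC}(X)+h^{p,q}_{A}(X)\bigr)-2b_k(X)
$$
are non-negative, and that they all vanish exactly when $X$ is a $\ddb$-manifold.

The $\ddb$-Lemma descends along modifications \cite[Theorem 5.22]{DGMS75}. In the opposite direction, Yang-Yang \cite{YY20} established a blow-up formula for Bott-Chern cohomology and deduced that, for $n=3$, all the $\Delta^k$ are bimeromorphic invariants. Stelzig \cite{Ste21a} computed the whole double complex of a blow-up (see also \cite{RYY19}), and showed that the invariance of the degrees fails for $n\geq4$ \cite{Ste21b}. Recently Liu-Rao \cite{LR26} showed that for $n\geq 4$ a blow-up can destroy the $\ddb$-Lemma itself. Thus an extension of the threefold theorem has to take the map into account. Han-Liu \cite{HL26} proved that $K$-equivalent manifolds have isomorphic double complexes. Here we put no condition on the canonical bundles, and we consider the size of the exceptional sets.

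Let $r\geq1$. A bimeromorphic map $f:Y\dashrightarrow X$ is an \emph{isomorphism in codimension $r-1$} if it restricts to a biholomorphism $Y\setminus W\to X\setminus Z$, where $W$ and $Z$ are analytic subsets of codimension at least $r$. These subsets may be singular and reducible. For $r=1$ the condition is empty.

\begin{prob}\label{problem}
How does Bott-Chern cohomology change under an isomorphism in codimension $r-1$? For which $n$ and $r$ are the non-K\"ahlerness degrees and the $\ddb$-Lemma preserved?
\end{prob}

The double complex $\A_X$ of smooth forms is a direct sum of squares and zigzags, and only the zigzags carry cohomology. A zigzag of length one is a \emph{dot}. We write $A\simeq A'$ if every zigzag has the same multiplicity in $A$ and $A'$, and we put $A[r]^{p,q}=A^{p-r,q-r}$.

\begin{defn}\label{adm}
A zigzag is \emph{$m$-admissible} if
\begin{itemize}
\item[(a)] its vertices lie in the square $0\leq p,q\leq m$;
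\item[(b)] it is a dot, or it has no vertex at any of the four corners of this square;
\item[(c)] its length is odd, in case $m=2$.
\end{itemize}
\end{defn}

Together with the symmetries under conjugation and duality, these are all the known universal linear restrictions on the zigzags of a compact complex $m$-fold (cf. \cite[\S2]{Ste25}). No zigzag is $m$-admissible for $m<0$.

\begin{thm}\label{Thm1}
Let $f:Y\dashrightarrow X$ be a bimeromorphic map of compact complex $n$-folds which is an isomorphism in codimension $r-1$. Then there are finite direct sums $M$ and $N$ of $(n-2r)$-admissible zigzags, each symmetric under conjugation and under duality in dimension $n-2r$, such that
$$
\A_X\oplus N[r]\simeq\A_Y\oplus M[r].
$$
In particular, for all $p,q$ we have
$$
H^{p,q}_{BC}(X)\oplus H^{p-r,q-r}_{BC}(N)\cong H^{p,q}_{BC}(Y)\oplus H^{p-r,q-r}_{BC}(M).
$$
Conversely, for every compact complex manifold $C$ of dimension $n-2r$ there is such a map with $\A_X\simeq\A_Y\oplus\A_C[r]$.
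\end{thm}

So the exceptional sets, whose dimension may be $n-r$, contribute like a centre of dimension $n-2r$. This gives a complete answer to the second part of Problem \ref{problem}.

\begin{thm}\label{Thm2}
Fix $n,r\geq 1$ and $0\leq k\leq 2n$. The degree $\Delta^k$ is invariant under all isomorphisms in codimension $r-1$ of compact complex $n$-folds if and only if one of the following holds:
\begin{itemize}
\item[(i)] $n\leq 2r+1$;
\item[(ii)] $n=2r+2$ and $k\neq n$;
\item[(iii)] $k\leq 2r$ or $k\geq 2n-2r$.
\end{itemize}
The $\ddb$-Lemma is invariant under all these maps if and only if $n\leq2r+1$. Moreover, if $n\leq 2r+2$ they preserve the ranks of all differentials of the Fr\"olicher spectral sequence.
\end{thm}

For instance, bimeromorphic maps which neither contract nor extract a divisor preserve the $\ddb$-Lemma up to dimension five, but not in dimension six.

Both theorems come from a one-sided statement, in which the map need not be bimeromorphic. For a meromorphic map $f$, let $I_f$ be its indeterminacy locus and let $f(I_f)$ be the total transform of $I_f$ by the graph. Denote by $\mu_S(X)$ the multiplicity of a zigzag $S$ in $\A_X$.

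\begin{thm}\label{Thm3}
Let $f:Y\dashrightarrow X$ be a dominant meromorphic map of compact complex $n$-folds, and assume that $f(I_f)$ has codimension at least $r\geq1$. Then $\mu_S(X)\leq\mu_S(Y)$ for every zigzag $S$ such that $S[-r]$ is not $(n-2r)$-admissible. Consequently, $\Delta^k(X)\leq\Delta^k(Y)$ in the cases \textup{(i)--(iii)} of Theorem \ref{Thm2}. If $n\leq 2r+1$ and $Y$ is a $\ddb$-manifold, then so is $X$.
\end{thm}

The proof uses a decomposition of the diagonal, in the spirit of Bloch-Srinivas \cite{BS83}, which we obtain from the Riemann-Roch theorem of Bismut-Shen-Wei \cite{BSW23}. Condition (a) and the two diagonal corners in (b) then follow formally. In the setting of Theorem \ref{Thm1}, this part can also be derived from duality and the additive extension of $\mu_S$ to singular spaces, which was proposed in \cite{Ste21a} and constructed in \cite{KLLM26}. The other two corners and condition (c) are the main difficulty. On an actual manifold of dimension $n-2r$ they come from positivity, and we have no such manifold at hand. We recover the positivity on the fibres of a quotient of the kind introduced by Campana \cite{Cam81}. These fibres are Moishezon, although the total space need not be K\"ahler.

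Section \ref{Prelim} collects the preliminaries. In Section \ref{formula} we prove the inequality for zigzags and Theorem \ref{Thm1}. Section \ref{degrees} treats the non-K\"ahlerness degrees, and Section \ref{remark} contains two remarks. Three lemmas on fibrations are proved in Appendix \ref{app}.

\section{Preliminaries}\label{Prelim}

Manifolds are connected unless they arise as fibres. A \emph{fibration} is a surjective holomorphic map of compact complex manifolds with connected fibres.

\subsection{Zigzags}
We recall some facts from \cite{KQ20,Ste21b}. Every bounded double complex $A$ is a direct sum of indecomposable ones, which are squares and zigzags, and the multiplicity $\mu_S(A)$ of each zigzag $S$ is well defined. A zigzag has one-dimensional components at the vertices of a staircase path. It lies in at most two adjacent total degrees, and $\mathrm{End}(S)=\CC$. Squares have no Bott-Chern, Aeppli, Dolbeault or de Rham cohomology. The $\ddb$-Lemma holds exactly when all zigzags are dots. The ranks of the Fr\"olicher differentials are multiplicities of zigzags of even length.

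For a compact complex $n$-fold $X$ the numbers $\mu_S(X)$ are finite. They are invariant under \emph{conjugation}, $(p,q)\mapsto(q,p)$, and under \emph{duality}, which sends $(p,q)$ to $(n-p,n-q)$ and reverses the arrows. All zigzags of $\A_X$ are $n$-admissible. Write $[X]=\sum_S\mu_S(X)\,S$ in the free abelian group on zigzags. By \cite{Ste21a},
\begin{equation}\label{bl}
[\PP(\mathcal{E})]=\sum_{i=0}^{\rk\mathcal{E}-1}[X][i],\qquad
[\tilde X]-[E]=[X]-[Z],
\end{equation}
where $\mathcal{E}$ is a vector bundle on $X$, and $\tilde X$ is the blow-up of $X$ along a submanifold $Z$ with exceptional divisor $E$.

The degrees $\Delta^k$ are additive and vanish on dots. Any other zigzag $S$ has $s\geq1$ sources in some total degree $k$ and $s'\geq1$ sinks in degree $k+1$, with $|s-s'|\leq1$. The sources span $H_A(S)$, the sinks span $H_{BC}(S)$, and the total differential has maximal rank. Hence
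\begin{equation}\label{delta}
\Delta^k(S)=s-2\max(s-s',0)\geq0,\qquad \Delta^{k+1}(S)=s'-2\max(s'-s,0)\geq0,
\end{equation}
and the other degrees of $S$ are zero.

For a morphism $\varphi:A\to A'$, let $\rk_S\varphi$ be the rank of the bilinear form
$$
\Hom(A',S)\times\Hom(S,A)\longrightarrow\mathrm{End}(S)=\CC,\qquad(\beta,\alpha)\longmapsto\beta\varphi\alpha .
$$
Adding a morphism of $S$-rank zero to $\varphi$ does not change this form. Let $\D_X$ be the double complex of currents, and let $\iota_X:\A_X\to\D_X$ be the inclusion.

\begin{lem}\label{rank}
\begin{itemize}
\item[(i)] If $\varphi$ factors through $A''$, then $\rk_S\varphi\leq\mu_S(A'')$.
\item[(ii)] $\rk_S\iota_X=\mu_S(X)=\mu_S(\D_X)$.
\item[(iii)] If $h$ is a linear map of bidegree $(-1,-1)$, then $\rk_S[\partial,[\db,h]]=0$.
\end{itemize}
\end{lem}

\begin{proof}
A non-zero endomorphism of $S$ can factor through an indecomposable complex only if that complex is isomorphic to $S$. Therefore $\rk_S\mathrm{id}_A=\mu_S(A)$, which gives (i). The quotient $\D_X/\A_X$ has exact rows and columns, so it is a sum of squares. A square is free on one generator. Thus $\D_X$ is the direct sum of $\A_X$ and of squares, which gives (ii). In (iii), the map $\beta h\alpha:S\to S$ lowers the total degree by two, so it is zero.
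\end{proof}

\subsection{Moishezon maps}
We call a holomorphic map $h:T\to V$ of compact reduced complex spaces \emph{Moishezon} if there is a surjection $T'\to T$ from a compact complex space such that $T'\to V$ is projective, that is, carries a relatively ample line bundle. We shall use the following properties.
\begin{itemize}
\item Moishezon maps are stable under composition, base change and restriction to closed subspaces.
\item If $h'\circ h$ is Moishezon, then so is $h$. If in addition $h$ is surjective, then so is $h'$.
\item A map from an irreducible space which is generically finite onto its image is Moishezon.
\end{itemize}
The first two follow from the definition and the usual properties of projective maps. The third follows from Hironaka's flattening theorem \cite{Hir75}, since finite maps are projective. In particular, for a surjective map of irreducible spaces the notion depends only on its bimeromorphic class.

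If $g:V\to B$ is a fibration, then $V\times_BV$ is smooth and connected over the regular values of $g$. The closure of this part is the \emph{main component}.

\begin{defn}
A fibration $g:V\to B$ is \emph{weakly Moishezon} if the first projection from the main component of $V\times_BV$ to $V$ is Moishezon.
\end{defn}

For example, the elliptic fibration of the standard Hopf surface is weakly Moishezon but not Moishezon.

\subsection{Chern character}
Let $K(X)$ be the Grothendieck group of coherent sheaves on a compact complex manifold $X$.

\begin{thm}[\cite{BSW23}]\label{GRR}
There is a homomorphism $\ch:K(X)\to\bigoplus_pH^{p,p}_{BC}(X)$ which extends the Chern character of vector bundles and commutes with derived pullbacks. For every holomorphic map $t:T\to X$ of compact complex manifolds and every $\xi\in K(T)$,
$$
\ch(t_!\xi)\Td(X)=t_*\bigl(\ch(\xi)\Td(T)\bigr).
$$
\end{thm}

In particular, $\ch_c(\OO_Z)$ is the class of the current of integration over $Z$ when $Z$ is a submanifold of codimension $c$.

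\section{Bott-Chern formula for bimeromorphic maps}\label{formula}

In this section we put $d=n-r$ and $m=n-2r$.

\subsection{Decomposition of the diagonal}
Let $T$ be a compact complex manifold with two Moishezon maps $a_1,a_2:T\to X$. Let $u$ be a smooth closed form on $T$ of bidegree $(\dim T-n,\dim T-n)$. We call the morphism
$$
\tau:\A_X\longrightarrow\D_X,\qquad \tau(\alpha)=a_{2*}(u\wedge a_1^*\alpha),
$$
an \emph{elementary correspondence}. It is \emph{supported on} $Z\subset X$ if $a_1(T)\cup a_2(T)\subset Z$.

\begin{prop}\label{diag}
Let $f:Y\dashrightarrow X$ be a dominant meromorphic map of compact complex $n$-folds. Then
\begin{equation}\label{dec}
(\deg f)\,\iota_X=\varphi+\sum_j\tau_j+[\partial,[\db,h]],
\end{equation}
where the morphism $\varphi$ factors through $\A_Y$, the $\tau_j$ are finitely many elementary correspondences supported on $f(I_f)$, and $h$ has bidegree $(-1,-1)$.
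\end{prop}

\begin{proof}
Let $\Gamma$ be a resolution of the graph, with projections $\pi:\Gamma\to Y$ and $\rho:\Gamma\to X$, such that $\pi$ is an isomorphism over $Y\setminus I_f$. Put $E=\pi^{-1}(I_f)$, so that $\rho(E)=f(I_f)$. Write $\delta_Y$ and $\delta_\Gamma$ for the diagonals.

The derived pullback of $\OO_{\delta_Y}$ by $\pi\times\pi$ has a natural map to $\OO_{\delta_\Gamma}$, which is a quasi-isomorphism outside $E\times_YE$. Hence $[\OO_{\delta_\Gamma}]-(\pi\times\pi)^*[\OO_{\delta_Y}]$ is an integral combination of sheaves supported on $E\times_YE$.

We now use a standard d\'evissage (cf. \cite{Gri10}). Such a sheaf has a finite filtration whose quotients are torsion-free sheaves $\mathcal G$ on irreducible subvarieties $R\subset E\times_YE$. By flattening and resolution there is a modification $t:T\to R$, with $T$ smooth, such that $\mathcal E=t^*\mathcal G/\mathrm{torsion}$ is locally free. Then $t_![\mathcal E]-[\mathcal G]$ is a combination of sheaves supported on proper analytic subsets of $R$. By induction on the dimension of the support,
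$$
[\OO_{\delta_\Gamma}]-(\pi\times\pi)^*[\OO_{\delta_Y}]=\sum_j\pm\, t_{j!}[\mathcal E_j]\quad\text{in }K(\Gamma\times\Gamma),
$$
where each $t_j:T_j\to E\times_YE$ is a resolution of its image.

Choose a smooth closed form $\kappa$ in the Bott-Chern class of $\delta_Y$. Applying $\ch_n$ and Theorem \ref{GRR}, we obtain an equality of currents
$$
[\delta_\Gamma]=(\pi\times\pi)^*\kappa+\sum_jt_{j*}u_j+\ddb K',
$$
with $u_j$ smooth and closed of bidegree $(\dim T_j-n,\dim T_j-n)$. Let a current $K$ on $\Gamma\times\Gamma$ act on $\alpha\in\A_X$ by $\rho_*\mathrm{pr}_{2*}(K\wedge\mathrm{pr}_1^*\rho^*\alpha)$. The left side acts as $\rho_*\rho^*=(\deg f)\iota_X$. The first term on the right acts as $\rho_*\pi^*\Theta\,\pi_*\rho^*$, where $\Theta:\D_Y\to\A_Y$ is the smoothing operator with kernel $\kappa$. The last term acts as $[\partial,[\db,h]]$, where $h$ is the action of $K'$.

The term $t_{j*}u_j$ acts as $a_{2*}(u_j\wedge a_1^*\,\cdot\,)$ with $a_i=\rho\circ\mathrm{pr}_i\circ t_j$. The maps $t_j$, $\pi$ and $\rho$ are generically finite onto their images, and $\mathrm{pr}_i:\Gamma\times_Y\Gamma\to\Gamma$ is a base change of $\pi$. So $a_i$ is Moishezon, and its image lies in $\rho(E)$.
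\end{proof}

\subsection{Elementary correspondences}
We need three lemmas, whose proofs are deferred to Appendix \ref{app}.

\begin{lem}\label{base}
Let $h_i:T\to V_i$, $i=1,2$, be Moishezon fibrations. After replacing $T,V_1,V_2$ by smooth modifications, there are weakly Moishezon fibrations $g_i:V_i\to B$ with $g_1h_1=g_2h_2$.
\end{lem}

\begin{lem}\label{top}
Let $g:V\to B$ be a weakly Moishezon fibration. Let $\eta$ be a smooth form of bidegree $(\dim V,j)$, $j\geq1$, which is $\db$-closed and $\partial$-exact. Then $\eta$ is $\db$-exact on $g^{-1}(U)$ for some non-empty open set $U\subset B$.
\end{lem}

\begin{lem}\label{hone}
Let $g:V\to B$ be a fibration.
\begin{itemize}
\item[(i)] A class in $H^1(V,\OO_V)$ which vanishes on all fibres over a dense Zariski open subset of $B$ belongs to $g^*H^1(B,\OO_B)$.
\item[(ii)] If $g$ is weakly Moishezon and $\dim B\leq1$, then $H^1(V,\CC)\to H^1(V,\OO_V)$ is surjective.
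\end{itemize}
\end{lem}

\begin{prop}\label{vanish}
Let $\tau$ be an elementary correspondence supported on an analytic set of dimension at most $d$. Then $\rk_S\tau=0$ in each of the following cases:
\begin{itemize}
\item[(1)] $S$ has a vertex outside $[r,d]^2$, or $S$ is not a dot and has a vertex at $(r,r)$ or $(d,d)$;
\item[(2)] $S$ contains an arrow $(d-1,r)\to(d,r)$;
\item[(3)] $m=2$, and $S$ is the zigzag $(r,r+1)\to(r+1,r+1)$ of length two.
\end{itemize}
\end{prop}

\begin{proof}
Pulling $a_1,a_2,u$ back to a smooth modification of $T$ does not change $\tau$. By Stein factorization and resolution we may therefore write $a_i=\nu_ih_i$, where $h_i:T\to V_i$ is a Moishezon fibration, $\nu_i:V_i\to X$ is holomorphic, and $d_i=\dim V_i\leq d$. We may also assume that the maps $g_i:V_i\to B$ of Lemma \ref{base} exist. Then $\tau$ is the composition
$$
\A_X\xrightarrow{\ \nu_1^*\ }\A_{V_1}\xrightarrow{\ \gamma\ }\D_{V_2}[n-d_2]\xrightarrow{\ \nu_{2*}\ }\D_X,
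\qquad\gamma(x)=h_{2*}(u\wedge h_1^*x).
$$
The operator $\gamma$ is local over $B$: it sends forms on $g_1^{-1}(U)$ to currents on $g_2^{-1}(U)$, and it commutes with $\db$ there.

Suppose that $\rk_S\tau\neq0$. Then there are morphisms $\alpha:S\to\A_{V_1}$ and $\beta:\D_{V_2}[n-d_2]\to S$ with $\beta\gamma\alpha=\mathrm{id}_S$. By Lemma \ref{rank}, $S$ occurs in $\A_{V_1}$ and in $\A_{V_2}[n-d_2]$. So $S$ lies in $[n-d_2,d_1]^2$, and unless it is a dot it avoids $(d_1,d_1)$ and $(n-d_2,n-d_2)$. This excludes case (1), and in cases (2) and (3) it forces $d_1=d_2=d$.

\smallskip
\noindent\textbf{Case (2).}
Let $\eta$ be the image under $\alpha$ of a generator at $(d,r)$. It is $\db$-closed and $\partial$-exact. By Lemma \ref{top}, $\eta=\db y$ over some non-empty open set $U\subset B$. As a current on $V_2$, $\gamma\eta$ is $\db$-closed of bidegree $(m,0)$, so it is a holomorphic form. Over $U$ it equals $\db\gamma y$, and $\gamma y=0$ since its bidegree is $(m,-1)$. Hence $\gamma\eta=0$ on $V_2$, which contradicts $\beta\gamma\alpha=\mathrm{id}_S$.

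\smallskip
\noindent\textbf{Case (3).}
Here $d=r+2$. The image under $\alpha$ of a generator at $(r,r+1)$ is a $\db$-closed form $x$ of bidegree $(d-2,d-1)$. Then $a=\gamma x$ is a $\db$-closed $(0,1)$-current on $V_2$. We claim that
\begin{equation}\label{claim}
[a]\in\mathrm{im}\bigl(H^1(V_2,\CC)\to H^1(V_2,\OO_{V_2})\bigr).
\end{equation}

If $\dim B\leq1$, this is Lemma \ref{hone} (ii).

If $\dim B=2$, the smooth fibres of $g_1$ have dimension $d-2$. So $R^{d-1}g_{1*}\Omega^{d-2}_{V_1}$ vanishes at the regular values of $g_1$, and $x$ is $\db$-exact over a neighbourhood of each of them. The same then holds for $a$. By Lemma \ref{hone} (i), $[a]$ comes from $H^1(B,\OO_B)$. The Fr\"olicher spectral sequence of a compact complex surface degenerates at the first page \cite[Chapter IV]{BHPV04}, and \eqref{claim} follows.

If $b=\dim B\geq3$, let $\psi$ be a test form of bidegree $(d,d-1)$ on $V_2$. Take coordinates $t_1,\dots,t_b$ near a common regular value of $g_1$ and $g_2$, and complete them to coordinates on $V_1$ and on $V_2$. Every monomial of $x$ and every monomial of $\psi$ contains at least $b-1$ of the $d\bar t_i$. Since $2(b-1)>b$, the smooth form $h_1^*x\wedge h_2^*\psi$ vanishes on a dense subset of $T$. Thus $a=0$, and \eqref{claim} is proved in all cases.

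By \eqref{claim} we can write $a=\theta^{0,1}+\db w$, with $\theta$ a closed $1$-form and $w$ a distribution. Then
$$
\gamma(\partial x)=\partial a=-\db(\theta^{1,0}+\partial w).
$$
As $\db=0$ on $S$, the morphism $\beta$ kills this element. This again contradicts $\beta\gamma\alpha=\mathrm{id}_S$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{Thm3}]
Suppose that $S[-r]$ is not $m$-admissible. We may replace $S$ by its conjugate or its dual, since this changes neither $\mu_S(X)$ nor $\mu_S(Y)$. We check that $S$ can then be put in one of the cases of Proposition \ref{vanish}.

Assume that $S$ is not in case (1). If condition (b) of Definition \ref{adm} fails, then after conjugation $S$ has a vertex at $(d,r)$. So it contains $(d-1,r)\to(d,r)$ or $(d,r)\to(d,r+1)$. Duality followed by conjugation exchanges these two arrows, and we reach case (2). If only condition (c) fails, then $m=2$ and $S[-r]$ is one of the four zigzags of length two through $(1,1)$. They form a single orbit under the symmetries, and we reach case (3).

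Now apply $\rk_S$ to \eqref{dec}. By Proposition \ref{vanish} and Lemma \ref{rank},
$$
\mu_S(X)=\rk_S\iota_X=\rk_S\varphi\leq\mu_S(Y).
$$
\end{proof}

\subsection{Flips along a prescribed manifold}
The converse part of Theorem \ref{Thm1} is realized by a standard flip. We place it inside a projective bundle, in order to control the $\ddb$-Lemma on one side.

\begin{prop}\label{flip}
Let $P$ be a compact complex manifold of dimension $m+1$, let $C\subset P$ be a smooth divisor, and let $r\geq1$. There is an isomorphism in codimension $r-1$ of compact complex $(m+2r)$-folds $Y\dashrightarrow X$ such that $Y$ is the projectivization of a vector bundle on $P\times\PP^{r-1}$ and
$$
\A_X\simeq\A_Y\oplus\A_C[r].
$$
\end{prop}

\begin{proof}
Let $s$ be the section of $L=\OO_P(C)$ defining $C$. Let $x_1,\dots,x_r$ be the homogeneous coordinates of $\PP^{r-1}$, and put $H=L\boxtimes\OO(-1)$. On $P\times\PP^{r-1}$ the map
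$$
H^{\oplus(r+1)}\oplus\OO\longrightarrow L,\qquad(y_0,\dots,y_r,z)\longmapsto\sum_{i=1}^rx_iy_i-sz,
$$
is surjective. Let $Y$ be the bundle of lines in its kernel. It has dimension $m+2r$.

The chart $z=1$ of $Y$ is the hypersurface $\sum x_iy_i=s$ in the total space of $H^{\oplus(r+1)}$. The tautological section $y$ has zero scheme $W=C\times\PP^{r-1}$, which is smooth of codimension $r+1$. So the normal bundle of $W$ in $Y$ is $H^{\oplus(r+1)}|_W$.

The blow-up $\hat Y$ of $Y$ along $W$ has exceptional divisor $C\times\PP^{r-1}\times\PP^r$, whose normal bundle is $\OO(-1)$ on each $\PP^{r-1}$. By the Fujiki-Nakano contraction criterion \cite{FN71}, $\hat Y$ is also the blow-up of a compact complex manifold $X$ along a submanifold $Z=C\times\PP^r$ of codimension $r$. For $r=1$ we simply take $X=\hat Y$. Then $Y\setminus W\cong X\setminus Z$, and \eqref{bl} gives
$$
[X]-[Y]=[Z]-[W]=[C][r].
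$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
We have $f(I_f)\subset Z$ and $f^{-1}(I_{f^{-1}})\subset W$. Apply the first assertion of Theorem \ref{Thm3} to $f$ and to $f^{-1}$. It gives $\mu_S(X)=\mu_S(Y)$ unless $S[-r]$ is $m$-admissible. Let $M[r]$ and $N[r]$ be the positive and negative parts of $[X]-[Y]$. They inherit the symmetries of $[X]$ and $[Y]$, and the shift turns duality in dimension $n$ into duality in dimension $m$. This proves the formula. For the converse, apply Proposition \ref{flip} to $C\times\{0\}\subset C\times\PP^1$.
\end{proof}

\section{Non-K\"ahlerness degrees in arbitrary dimension}\label{degrees}

To destroy the $\ddb$-Lemma by a flip, we need a $\ddb$-threefold containing a non-K\"ahler surface. The existence of such a pair is due to Liu-Rao \cite[Theorem 1.3]{LR26}, who resolve a singular surface, bimeromorphic to a Hopf surface, in a twistor space. For completeness we give an explicit variant of their example.

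\begin{ex}\label{pair}
Let $Q$ be the quotient of $\{[x:y]\in\PP^3\mid x,y\in\CC^2\setminus\{0\}\}$ by the group generated by $[x:y]\mapsto[2x:y]$. It is a principal elliptic bundle over $\PP^1\times\PP^1$. Put
$$
\theta=\partial\log\frac{|x|^2}{|y|^2},\qquad\alpha=\db\partial\log|x|^2,\qquad\beta=\db\partial\log|y|^2.
$$
Then $\partial\theta=0$ and $\db\theta=-\partial\bar\theta=\alpha-\beta$. By Borel's spectral sequence \cite{Bor66}, the subalgebra
$$
\CC[\alpha,\beta]/(\alpha^2,\beta^2)\otimes\Lambda(\theta,\bar\theta)\subset\A_Q
$$
computes the $\db$-cohomology of $Q$, and by conjugation its $\partial$-cohomology.

The involution $\epsilon[x:y]=[y:x]$ exchanges $\alpha$ and $\beta$ and changes the sign of $\theta$. The invariant part of the subalgebra has dimension eight. It is the sum of the square generated by $\theta\bar\theta$ and of the four dots
$$
1,\qquad\alpha+\beta,\qquad(\alpha+\beta)\theta\bar\theta,\qquad\alpha\beta\theta\bar\theta .
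$$
So the invariant complex $\A_Q^+$ has only dots and squares.

The fixed locus of $\epsilon$ consists of four rational curves, given by $y=cx$ with $c^2\in2^{\mathbb Z}$. Let $\tilde Q$ be the blow-up along them. Then $P_0=\tilde Q/\epsilon$ is smooth. Let $S$ be a zigzag other than a dot. Pullback followed by pushforward shows, as in Lemma \ref{rank}, that
$$
\mu_S(\A_Q^\pm)\leq\mu_S(\A_{\tilde Q}^\pm)\qquad\text{and}\qquad\mu_S(P_0)\leq\mu_S(\A^+_{\tilde Q}).
$$
By \eqref{bl} we have $\mu_S(Q)=\mu_S(\tilde Q)$, so the first inequality is an equality for both signs. Therefore $P_0$ is a $\ddb$-manifold.

The points $[x:(1,0)]$ form a Hopf surface in $Q$ which is not $\epsilon$-invariant. Its strict transform is thus bimeromorphic to its image in $P_0$. An embedded resolution of this image, by blow-ups of points and smooth curves, yields a $\ddb$-threefold $P$ and a smooth surface $C\subset P$ with $b_1(C)=1$.
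\end{ex}

\begin{proof}[Proof of Theorem \ref{Thm2} and of the rest of Theorem \ref{Thm3}]
Put $m=n-2r$, and let $S$ be a zigzag such that $S[-r]$ is $m$-admissible. We show that $\Delta^k(S)=0$ in each of the cases (i)--(iii). We may assume that $S$ is not a dot.

In case (i) we have $m\leq1$. Every lattice point of the square is a corner, so there is no such $S$. In case (ii), $S[-r]$ is one of
\begin{equation}\label{LL}
(1,0)\to(1,1)\leftarrow(0,1),\qquad(2,1)\leftarrow(1,1)\to(1,2).
\end{equation}
By \eqref{delta}, $\Delta^n(S)=1$ and all other degrees vanish. In case (iii) it suffices to note that the vertices of $S$ have total degree strictly between $2r$ and $2n-2r$.

For all remaining zigzags we have $\Delta^k(S)\geq0$ by \eqref{delta}, and $\mu_S(X)\leq\mu_S(Y)$ under the hypothesis of Theorem \ref{Thm3}. Summing over $S$ gives $\Delta^k(X)\leq\Delta^k(Y)$, which completes the proof of Theorem \ref{Thm3}. Applying this to $f$ and $f^{-1}$ gives the invariance of the degrees and of the $\ddb$-Lemma stated in Theorem \ref{Thm2}. For $m\leq2$ every admissible zigzag has odd length, so the ranks of the Fr\"olicher differentials are preserved.

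It remains to prove that the ranges are sharp. In Proposition \ref{flip} we have
$$
\Delta^k(X)=\Delta^k(Y)+\Delta^{k-2r}(C).
$$
For $m=2$ take a Hopf surface $C$, which has $\Delta^2=2$. For $m\geq3$ take $C=\mathbb I_3\times\PP^{m-3}$, where $\mathbb I_3$ is the Iwasawa manifold. The degrees $\Delta^1,\dots,\Delta^5$ of $\mathbb I_3$ are $2,6,8,6,2$ (cf. \cite{AT13,YY20}). By \eqref{bl}, $\Delta^j(C)>0$ for $0<j<2m$. Hence $\Delta^k$ is not invariant outside the cases (i)--(iii).

Finally, let $m\geq2$, and let $C\subset P$ be the pair of Example \ref{pair}. Apply Proposition \ref{flip} to $C\times\PP^{m-2}\subset P\times\PP^{m-2}$. Then $Y$ is a $\ddb$-manifold by \eqref{bl}. Since $b_1(C)$ is odd, $\A_C$ contains a zigzag other than a dot, and so does $\A_X$. Thus $X$ is not a $\ddb$-manifold.
\end{proof}

\section{Concluding remarks}\label{remark}

In the critical dimension $n=2r+2$, the one degree which can change is determined by the exceptional sets. For this remark only, we use the result of \cite[Theorem B]{KLLM26} that $X\mapsto[X]$ extends additively to Zariski open subsets of compact complex spaces, compatibly with isomorphisms induced by bimeromorphic maps.

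Put $\varkappa=2h^{0,1}_{\db}-b_1$. Let $Z_i$ and $W_j$ be resolutions of the irreducible components of $Z$ and $W$ of dimension $d=r+2$. Then
$$
\Delta^n(X)-\Delta^n(Y)=2\sum_i\varkappa(Z_i)-2\sum_j\varkappa(W_j).
$$
Indeed, $[X]-[Y]$ equals $\sum[Z_i]-\sum[W_j]$ modulo classes of manifolds of dimension less than $d$. The functional $2h^{d,d-1}_{\db}-b_{2d-1}$ vanishes on such classes, and equals $\varkappa$ on $d$-folds by duality. By Theorem \ref{Thm1}, its value on $[X]-[Y]$ is the common coefficient of the shifts of the two zigzags \eqref{LL}, because conjugate dots cancel. Each of these two zigzags contributes one to $\Delta^n$.

For $m\leq2$ every $m$-admissible zigzag occurs on a torus or on a Hopf surface. In this range Theorem \ref{Thm1} therefore lists exactly the multiplicities which can change. For $m\geq3$ we have not shown that every $m$-admissible zigzag occurs on an $m$-fold; this is part of \cite[Question 2.9]{Ste25}. By the converse in Theorem \ref{Thm1}, our list could be shortened only by a new restriction valid for all compact complex $m$-folds. The sharpness of Theorem \ref{Thm2} does not depend on this question.

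\appendix
\section{Properties of weakly Moishezon fibrations}\label{app}

\subsection{The common base}
The following construction is a version of Campana's quotient by chains of cycles \cite{Cam81}.

\begin{proof}[Proof of Lemma \ref{base}]
Let $T^\circ$ be the set of points lying over regular values of both $h_1$ and $h_2$. Let $\hat C_k\subset T^{k+1}$ be the space of chains $(t_0,\dots,t_k)$ in which $t_{j-1}$ and $t_j$ have the same image under $h_1$ for odd $j$, and under $h_2$ for even $j$. The map $t_0:\hat C_k\to T$ is a composition of base changes of the $h_i$, so it is Moishezon.

Put $C_k^\circ=\hat C_k\cap(T^\circ)^{k+1}$. Each projection $C^\circ_{k+1}\to C^\circ_k$ is a surjective submersion with connected fibres. Hence $C_k^\circ$ is a connected manifold, and its closure $C_k$ is irreducible. The images $R_k\subset T\times T$ of $C_k$ under $(t_0,t_k)$ are irreducible. They increase with $k$, since the last point of a chain may be repeated. Fix an even $k\geq 2$ beyond which they are all equal, and put $R=R_k$. The first projection $R\to T$ is Moishezon.

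By flattening, the fibres $R(t)$ of this projection define a meromorphic map $g$ from $T$ to its Barlet space of cycles. Choose a dense Zariski open set $T^*\subset T^\circ$ on which $g$ is holomorphic and given by $t\mapsto R(t)$. After shrinking $T^*$, the fibre of $C_k^\circ$ over each $t\in T^*$ is dense in that of $C_k$. Then $R(t)$ is irreducible of dimension $\dim R-\dim T$. It is the closure of the set of endpoints of chains in $C_k^\circ$ starting at $t$, and it contains $t$.

Suppose that $t,t'\in T^*$ are the ends of a chain in $C_k^\circ$. Concatenation and $R_{2k}=R$ give $R(t')\subset R(t)$, and hence $g(t)=g(t')$. Such pairs are dense in $R$. Conversely, $g(t)=g(t')$ implies $t'\in R(t')=R(t)$. Therefore, for $t,t'\in T^*$,
$$
g(t)=g(t')\iff(t,t')\in R.
$$
It follows that the general fibres of $g$ are irreducible, and that $g$ is constant on the general fibres of each $h_i$. So $g=g_ih_i$ for some meromorphic maps $g_i$.

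Let $B$ be a resolution of the image of $g$, and modify $V_1,V_2,T$ so that all maps become holomorphic. Then $g$ and the $g_i$ are fibrations. The main component of $T\times_BT$ is bimeromorphic to $R$, so it is Moishezon over $T$, and hence over $V_i$. It maps onto the main component of $V_i\times_BV_i$. Thus $g_i$ is weakly Moishezon.
\end{proof}

\subsection{Positivity on the fibres}\label{pos}
Let $g:V\to B$ be weakly Moishezon. Write $F_t=g^{-1}(t)$, $d=\dim V$ and $e=d-\dim B$, and fix a Hermitian form $\omega$ on $V$.

By definition and resolution, there is a compact manifold $\F$ with a surjection $(\sigma_1,\sigma_2)$ onto the main component of $V\times_BV$, such that $\sigma_1$ is projective. Write $\dim\F=d+e+k$. A $\sigma_1$-ample line bundle has a Chern form $\ell$ which is positive on $\ker d\sigma_1$: glue local Fubini-Study weights by a partition of unity on $V$. By compactness, after taking a power of the bundle we have
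$$
\ell\geq\sigma_2^*\omega\quad\text{on }\ker d\sigma_1 .
$$

Let $V'\subset V$ be the Zariski open set of regular values $z$ of $\sigma_1$ such that $t=g(z)$ is a regular value of $g$. For $z\in V'$, the projective manifold $\F_z=\sigma_1^{-1}(z)$ maps onto $F_t$ by $\sigma_2$. So $F_t$ is Moishezon and satisfies the $\ddb$-Lemma. For $0\leq j\leq e$ put
$$
\lambda_j=\sigma_{2*}\bigl[\ell^{k+j}|_{\F_z}\bigr]\in H^{2j}(F_t,\RR).
$$
This class has type $(j,j)$. By Ehresmann's theorem it is a flat section of $g^{-1}R^{2j}g_*\RR$ over $V'$. Since $V'\cap F_t$ is connected, it descends to a flat section over $g(V')$. By semicontinuity of the fibre dimension of $V\setminus V'\to B$, the set $g(V')$ contains a dense Zariski open set $B^\circ$.

Over $B^\circ$ the Hodge numbers of $F_t$ are constant. The sheaves $R^jg_*\Omega^i_{V/B}$ are thus locally free there, commute with base change, and are the graded pieces of the holomorphic Hodge filtration.

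Let $v$ be a holomorphic $(e-j)$-form on $F_t$, and put $c=i^{(e-j)^2}$. The integral of $\ell^k$ over a general fibre of $\F_z\to F_t$ is a positive integer. Therefore
\begin{equation}\label{lower}
c\int_{F_t}v\wedge\bar v\wedge\lambda_j
\;\geq\; c\int_{\F_z}\sigma_2^*(v\wedge\bar v\wedge\omega^j)\wedge\ell^k
\;\geq\; c\int_{F_t}v\wedge\bar v\wedge\omega^j .
\end{equation}
The last term is a positive universal multiple of $\|v\|^2_{L^2(F_t,\omega)}$. The point is that this estimate is uniform in $t\in B^\circ$.

The next proof represents classes in $R^jg_*K_V$ by holomorphic forms, as Takegoshi \cite{Tak95} did for K\"ahler morphisms.

\begin{proof}[Proof of Lemma \ref{top}]
Let $s$ be the section of $R^jg_*K_V=K_B\otimes R^jg_*\Omega^e_{V/B}$ over $B^\circ$ defined by $\eta$. It suffices to show that $s=0$, for then $\eta$ is $\db$-exact over any ball in $B^\circ$. This is clear for $j>e$, so let $j\leq e$.

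By \eqref{lower}, the map
$$
\lambda_j:H^{e-j,0}(F_t)\longrightarrow H^{e,j}(F_t)
$$
is injective. The two spaces have the same dimension by Serre duality and Hodge symmetry. Both are steps of the Hodge filtration and $\lambda_j$ is flat, so this is an isomorphism of holomorphic vector bundles. Hence $\phi=\lambda_j^{-1}s$ is a holomorphic section of $K_B\otimes g_*\Omega^{e-j}_{V/B}$. We regard it as a holomorphic $(d-j)$-form on $V^\circ=g^{-1}(B^\circ)$.

Let $dt$ be a local frame of $K_B$. Write $\phi=dt\wedge v_t$, and let $\eta_t$ be the restriction of $\eta/dt$ to $F_t$. Then $[\eta_t]=[v_t]\wedge\lambda_j$. Since $\bar v_t$ is closed,
\begin{equation}\label{fib}
\int_{F_t}\eta_t\wedge\bar v_t=\int_{F_t}v_t\wedge\bar v_t\wedge\lambda_j .
\end{equation}
By \eqref{lower} and the Cauchy-Schwarz inequality, $\|v_t\|_{L^2}\leq C\|\eta_t\|_{L^2}$ with $C$ independent of $t$. Square this inequality and integrate it against $|dt\wedge d\bar t|$; the resulting densities do not depend on the frame. Restriction to a fibre does not increase pointwise norms, so we get
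$$
\|\phi\|_{L^2(V^\circ)}\leq C'\|\eta\|_{L^2(V)}<\infty .
$$
Consequently $\phi$ extends holomorphically across the analytic set $V\setminus V^\circ$.

Now $\eta$ is $\partial$-exact and $\partial\bar\phi=0$, so $\int_V\eta\wedge\bar\phi=0$ by Stokes' theorem. By Fubini's theorem, \eqref{fib} and \eqref{lower}, this forces $v_t=0$ for all $t$. Hence $s=0$.
\end{proof}

\subsection{First cohomology}

\begin{proof}[Proof of Lemma \ref{hone} \textup{(i)}]
Let $a$ be the class. We may assume that $g$ is smooth over the given open set $B^\circ$. For $c\in\CC$, the line bundle $L=\exp(ca)$ is trivial on all fibres over $B^\circ$. So $g^*g_*L\to L$ is an isomorphism over $B^\circ$. The reflexive hull $L'$ of $g_*L$ is a line bundle on $B$, and
$$
L\cong g^*L'\otimes\OO_V(D)
$$
for a divisor $D$ supported on $g^{-1}(B\setminus B^\circ)$.

There are only countably many such divisors. The cokernel of $\exp:H^1(B,\OO_B)\to\Pic(B)$ and the kernel of $\exp:H^1(V,\OO_V)\to\Pic(V)$ are also countable. So the image of the line $\CC a$ in $H^1(V,\OO_V)/g^*H^1(B,\OO_B)$ is countable, and hence zero.
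\end{proof}

For the second part we adapt Griffiths' proof of the theorem of the fixed part \cite{Gri70}. We also use the local invariant cycle theorem \cite{Cle77,Sai88}: if a complex manifold is projective over a disc and smooth over the punctured disc, then every monodromy invariant real class on a smooth fibre is the restriction of a class on the total space.

\begin{proof}[Proof of Lemma \ref{hone} \textup{(ii)}]
If $B$ is a point or $e=0$, then $V$ is Moishezon and the assertion holds. So let $B$ be a curve and $e\geq1$. We keep the notation of \S\ref{pos}, and put $I=H^0(B^\circ,R^1g_*\RR)$.

\smallskip
\noindent\textbf{Step 1:} $2h^{0,1}(V)\leq b_1(B)+\dim I$.

The Hermitian form $Q(\xi,\xi')=i\int_{F_t}\xi\wedge\bar\xi'\wedge\lambda_{e-1}$ on $H^1(F_t,\CC)$ is flat. The subspaces $H^{1,0}$ and $H^{0,1}$ are orthogonal for it. By \eqref{lower}, it is positive definite on the first and negative definite on the second.

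Let $a$ be a $\db$-closed $(0,1)$-form on $V$. Its Dolbeault class on $F_t$ is represented by $\bar v_t$ for a unique holomorphic $1$-form $v_t$. Put $s(t)=[\bar v_t]\in H^1(F_t,\CC)$ and $N=-Q(s,s)$. For $z\in V'\cap F_t$ we have
$$
N(t)=i\int_{\F_z}\sigma_2^*(v_t\wedge\bar v_t)\wedge\ell^{k+e-1}=i\int_{\F_z}\sigma_2^*(v_t\wedge a)\wedge\ell^{k+e-1}.
$$
Choose $C$ with $i\,\bar a\wedge a\leq C\omega$ on $V$. The Cauchy-Schwarz inequality gives
$$
N(t)\leq i\int_{\F_z}\sigma_2^*(\bar a\wedge a)\wedge\ell^{k+e-1}\leq C\int_{\F_z}\ell^{k+e},
$$
and the right side does not depend on $z$. So $N$ is bounded.

Differentiate $s$ with the flat connection. We have $\partial_ts\in H^{0,1}$, because $H^{0,1}$ is an antiholomorphic subbundle. We have $\partial_{\bar t}s\in H^{1,0}$, because $s$ is holomorphic as a section of $R^1g_*\OO_V$. In particular $Q(\partial_{\bar t}s,s)=0$. Using this identity and its $t$-derivative, we find
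$$
\partial_t\partial_{\bar t}N=Q(\partial_{\bar t}s,\partial_{\bar t}s)-Q(\partial_ts,\partial_ts)\geq0 .
$$
A bounded subharmonic function on a compact curve minus a finite set is constant. So both derivatives of $s$ vanish, and $s$ is flat. We obtain a real linear map $H^1(V,\OO_V)\to I$, $[a]\mapsto s+\bar s$. By part (i) its kernel is $g^*H^1(B,\OO_B)$, which proves Step 1.

\smallskip
\noindent\textbf{Step 2:} $b_1(V)\geq b_1(B)+\dim I-1$.

Let $\xi\in I$, and let $U$ be a small disc around a point $t_0\in B\setminus B^\circ$. Choose a holomorphic disc $U'\to V$, centred at a point of $F_{t_0}$, whose other points lie in $V'$ and over $B^\circ$. After shrinking, $U'\to U$ is finite. Pull $\sigma_1:\F\to V$ back to $U'$, take a component which maps onto $g^{-1}(U)$ under $\sigma_2$, and take a projective resolution. After shrinking again, we get a manifold $G$ which is projective over $U$ and smooth over $U\setminus\{t_0\}$. It comes with a proper surjection $\sigma:G\to g^{-1}(U)$ over $U$, of relative dimension $k$.

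By the local invariant cycle theorem, the fibrewise class $\sigma^*\xi$ is the restriction of some $\tilde\xi\in H^1(G,\RR)$. Let $\ell_G$ be a relatively ample class on $G$. By the projection formula, the class $\sigma_*(\tilde\xi\wedge\ell_G^k)\in H^1(g^{-1}(U),\RR)$ restricts on the smooth fibres to a positive multiple of $\xi$. Thus $\xi$ extends across each $t_0$, and $H^0(B,R^1g_*\RR)\to I$ is surjective. Step 2 now follows from the Leray sequence
$$
0\to H^1(B,\RR)\to H^1(V,\RR)\to H^0(B,R^1g_*\RR)\to H^2(B,\RR)=\RR .
$$

\smallskip
The map $H^1(V,\RR)\to H^1(V,\OO_V)$ is injective, because pluriharmonic functions on $V$ are constant. By the two steps, its image has real codimension at most one. The image therefore spans $H^1(V,\OO_V)$ over $\CC$.
\end{proof}

\end{document}
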